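\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\poly}{\operatorname{poly}}

\title{On the Factor Conjecture for Noncommutative Circuits\\ of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser's Factor Conjecture asserts that a low-degree factor of a small
arithmetic circuit has a small circuit, even when the product has exponential
degree. We study this question in the free noncommutative ring $\FX$, over any
field. Let $f=gh\ne0$ have a circuit of size $s$, and let $k=\deg g$. We prove the
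following, with no assumption on degrees or multiplicities.
\begin{itemize}
\item[] The cofactor $h$ has a circuit of size $O(k^2s)$. The factor $g$ has a
circuit of size $\poly(s,k,N)$ whenever $f$ is not an identity of $N\times N$
matrices. Without this hypothesis, $g$ has an algebraic branching program of size
$O(k^2sb)$, where $b$ bounds the branching program size of the parts of degree at
most $k$ of the gates.
\item[] Every factor of a noncommutative formula of size $s$, in any position, has
a formula of size $O(s^4)$ and no larger product depth.
\end{itemize}
The proofs evaluate $f$ at a noncommutative companion matrix of $g$, which depends
on only $k+1$ coefficients of $g$. We do not remove the parameter $N$ from the
circuit bound. It would be $O(s)$ under a conjecture of Bogdanov and Wee.
\end{abstract}

\section{Introduction}

Let $\F$ be a field and let $\FX$ be the ring of polynomials in noncommuting
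variables $X=\{x_1,\ldots,x_n\}$. If $f=pgq$ then $g$ is a \emph{factor} of $f$. It
is a \emph{left factor} if $p=1$ and a \emph{right factor} if $q=1$.

Arvind and Joglekar \cite{AJ22} showed how to factor a noncommutative algebraic
branching program (ABP) over a finite field in randomized polynomial time. Their
method is Higman linearization, and it produces the factors as ABPs. It does not
apply to circuits, and they ask what can be said about that case.

Behind any factoring algorithm lies a question about its output: do the factors have
small descriptions at all? A circuit of size $s$ can have exponential degree, and
already $x^{2^s}-1$ has factors of exponential complexity over $\mathbb{C}$
\cite{LS78}. So the bound must involve the degree of the factor. For commuting
variables, the expected answer is the Factor Conjecture \cite{Bur00,Bur04}:
\begin{quote}
if $f=gh\neq 0$ has a circuit of size $s$, then $g$ has a circuit of size
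$\poly(s,\deg g)$.
\end{quote}
To our knowledge it is open. In this paper we consider the same statement in $\FX$.

\subsection{Overview of the results}

A polynomial is an \emph{identity of $N\times N$ matrices} if it vanishes on all
tuples of such matrices over the algebraic closure of $\F$.

\begin{theorem*}[Main Theorem]
Let $f\in\FX$ be a nonzero polynomial of any degree, computed by a circuit of size
$s$. Suppose $f=gh$ or $f=hg$, where $\deg g=k\ge1$.
\begin{enumerate}
\item The polynomial $h$ has a circuit of size $O(k^2s)$. Hence $g$ has a circuit
of size $O(k^2s)$ with one inverse gate.
\item If $f$ is not an identity of $N\times N$ matrices, then $g$ has a
division-free circuit of size $O(N^3k^4s)$. For finite $\F$ the bound is multiplied
by $(s+\log N)^3$.
\item Suppose that, for every gate, the part of degree at most $k$ of its
polynomial has an ABP of size at most $b$. Then $g$ has an ABP of size $O(k^2sb)$.
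\end{enumerate}
\end{theorem*}

The same method gives closure under factoring for formulas, for factors in every
position.

\begin{theorem*}[Formulas]
Over any field, every factor of a nonzero polynomial computed by a formula of size
$s$ and product depth $\Delta$ has a formula of size $O(s^4)$ and product depth at
most $\Delta$.
\end{theorem*}

As a consequence, the algorithm of \cite{AJ22} can be made to return formulas when
its input is a formula. The proofs use three ideas.

\begin{itemize}
\item \textbf{Companion matrices.} Choose one monomial of top degree in $g$. From
the coefficients in $g$ of its $k+1$ prefixes we build $(k+1)\times(k+1)$ matrices
$T$ such that $h$ is an entry of $f(T)$. No other coefficient of $g$ is needed, and
it does not matter how often $g$ occurs again in $h$.

\item \textbf{Division along a segment.} Once $h$ has a small circuit, we compute
$fh^{-1}$ along the segment from a matrix point, where $h$ is invertible, to the
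tuple of variables. The answer has degree $k$ in the parameter of the segment, so
$k+1$ terms of its expansion suffice.

\item \textbf{A rank bound in which the dimension cancels.} For part 3 we evaluate
at matrices of exponential size. The lower bound coming from $g$ and the upper bound
coming from the circuit are both proportional to that size.
\end{itemize}

\subsection{What is not proved}\label{limits}

Our results fall short of the unconditional conjecture in two ways.

First, part 2 depends on $N$. We may take $N=1$ for the \emph{commutatively
nonzero} polynomials of \cite{AJ22}, which are those that do not vanish on all
scalars. We may take $N=O(\log t)$ if $f$ has $t$ monomials \cite{AJMR19}. Bogdanov
and Wee \cite{BW05} conjectured that a nonzero identity of $N\times N$ matrices
needs an ABP of size $2^{\Omega(N)}$. A circuit of size $s$ unfolds into an ABP of
size $2^{O(s)}$, so their conjecture gives $N=O(s)$ for every $f$. Thus a
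counterexample to the noncommutative Factor Conjecture would also refute theirs.
Part 3 needs no such hypothesis. It applies, for instance, to formulas with a
bounded number of nested exponentially large powers.

Second, the Main Theorem concerns left and right factors. For a factor in the middle
of a circuit, our bound also depends on the degree of one of the two cofactors
(Corollary~\ref{middle}).

\subsection{Related research}

\noindent\textit{Commutative:}~~Kaltofen \cite{Kal87,Kal89} proved the conjectured
bound when the degree of $f$, or just the multiplicity of $g$, is polynomial.
B\"urgisser \cite{Bur04} proved it for approximate computation. Dutta, Saxena and
Sinhababu \cite{DSS22} treated polynomials whose squarefree part has low degree.
Dutta, Jindal, Pandey and Sinhababu \cite{DJPS21} showed that an exact quotient by a
divisor of low degree is easy, provided the divisor is itself easy. Part 1 is a
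noncommutative analogue with no hypothesis on the divisor, and this is what lets us
bound the complexity of $g$. Closure of commutative formulas and constant-depth
circuits under factoring was proved in characteristic zero in \cite{BKR25}.

\smallskip
\noindent\textit{Noncommutative:}~~Arvind, Joglekar and Rattan \cite{AJR18} factor
homogeneous circuits of polynomial degree. They obtain the cofactor by stripping a
monomial of $g$ from $f$, which is the homogeneous case of our
Lemma~\ref{companion}. Stripping a leading monomial and correcting for lower terms
is also the idea behind the transductions in Cohn's theory of the weak algorithm
\cite{Coh06}, and behind Caruso's algorithm \cite{Car10}. The inhomogeneous case is
treated for ABPs in \cite{AJ22}, and \cite{AJ23} reduces it to two variables. These
works concern polynomial degree.

Our division step adapts Strassen's elimination of divisions \cite{Str73} to a
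matrix point, as Hrube\v{s} and Wigderson \cite{HW15} do. The description of ABP
size by a rank is due to Nisan \cite{Nis91}. Dividing a rank by the dimension of a
matrix substitution is standard in the study of noncommutative rank.

\smallskip
\noindent\textbf{Plan of the paper.}~Section~\ref{prelim} fixes notation.
Section~\ref{basic} constructs the companion matrices and proves part 1. Parts 2 and
3 are proved in Sections~\ref{nonid} and~\ref{general}. Section~\ref{formulas} deals
with formulas.

\section{Preliminaries}\label{prelim}

Write $R=\FX$. The empty word is $\epsilon$, and $a(w)$ is the coefficient of the
word $w$ in $a\in R$. The sum of the terms of $a$ of degree at most $k$ is
$a_{\le k}$. For a tuple $C=(C_x)_{x\in X}$ in an $\F$-algebra, $a(C)$ is the value
of $a$ at $C$.

\subsection*{Circuits, formulas and branching programs}

A \emph{circuit} has inputs labeled by variables or scalars, and sum and ordered
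product gates of fan-in two. Its size is the number of gates, inputs included. We
use one symbol for a gate and the polynomial it computes. A circuit of size $s$ has
degree at most $2^s$.

A \emph{formula} is a tree of sum and ordered product gates of any fan-in. Its size
is the number of nodes. Its \emph{product depth} is the largest number of product
gates on a path from the root to a leaf.

An \emph{ABP} is a layered graph with a source and a sink, whose edges carry affine
forms. It computes the sum, over paths from source to sink, of the ordered products
of the labels. Its size is the number of vertices.

Reversing all words reverses products and preserves all of these measures. It is
therefore enough to prove the Main Theorem for $f=gh$.

\subsection*{Derivatives and rank}

For a word $u$ put $\partial_ua=\sum_w a(uw)\,w$. Then
$\partial_{uv}a=\partial_v(\partial_ua)$, and
\begin{equation}\label{product}
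\partial_w(aa')=(\partial_wa)\,a'
 +\sum_{w=w'w'',\ w''\ne\epsilon}a(w')\,\partial_{w''}a'.
\end{equation}
Indeed, in a product of two words the prefix $w$ ends either within the first word
or strictly inside or at the end of the second.

Let $V(a)$ be the $\F$-span of all $\partial_ua$, including $a$ itself. Put
$\rk a=\dim V(a)$. The following is a form of Nisan's theorem.

\begin{lemma}\label{nisan}
An ABP for $a$ has size at least $\rk a$. There is one of size at most
$(\deg a+2)(\rk a+1)$.
\end{lemma}

\begin{proof}
Consider the polynomials computed from the vertices of an ABP to its sink. For an
affine form $\ell$ we have
$\partial_x(\ell a')=\ell(x)a'+\ell(\epsilon)\partial_xa'$. By induction from the
sink, the span of these polynomials is closed under every $\partial_x$. So it
contains $V(a)$.

Conversely, let $\mathbf p$ be a column whose entries form a basis of $V(a)$,
beginning with $a$. Write $\partial_x\mathbf p=A_x\mathbf p$ and $A=\sum_xxA_x$. Then
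$\mathbf p=\mathbf p(\epsilon)+A\mathbf p$ and $A^{\deg a+1}=0$. Hence $a$ is an
entry of
$\left(\begin{smallmatrix}A&\mathbf p(\epsilon)\\0&1\end{smallmatrix}\right)^{\deg a+1}$.
\end{proof}

\subsection*{Invertible values}

We use Amitsur's theorem on generic matrices \cite{Ami66}; see
\cite[Section 3.2]{Row80}. It says that if $f$ is not an identity of $N\times N$
matrices, then the value of $f$ at generic $N\times N$ matrices has nonzero
determinant.

\begin{lemma}\label{point}
Let $f$ have degree $D\ge1$, and suppose it is not an identity of $N\times N$
matrices. Then $f(C)$ is invertible for some tuple $C$ of $N'\times N'$ matrices
over $\F$. Here $N'=N$ if $\F$ is infinite, and
$N'=N\lceil\log_2(ND+1)\rceil$ if $\F$ is finite.
\end{lemma}

\begin{proof}
The determinant is a nonzero polynomial of degree at most $ND$ in the generic
entries. It is nonzero at some point over any extension of $\F$ with more than $ND$
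elements. If $\F$ is finite, take the extension of degree
$e=\lceil\log_2(ND+1)\rceil$. Then replace its elements by $e\times e$ matrices over
$\F$, using the regular representation.
\end{proof}

\section{Some Basic Results}\label{basic}

\subsection*{The companion matrices of a polynomial}

Let $g\in R$ have degree $k\ge1$. Fix a word $m=z_1\cdots z_k$ with $g(m)\ne0$, and
put
\[
c_j=g(z_1\cdots z_j),\qquad 0\le j\le k.
\]
Let $e_0,\ldots,e_k$ be the standard row vectors of $R^{k+1}$. We write $[x=z]$ for
$1$ if $x=z$ and $0$ otherwise. Define matrices $T_x$ over $R$ by their rows:
\begin{align*}
e_jT_x&=[x=z_{j+1}]\,e_{j+1} &&(0\le j\le k-2),\\
e_{k-1}T_x&=[x=z_k]\,c_k^{-1}\Bigl(e_k-\sum_{j<k}c_je_j\Bigr),\\
e_kT_x&=x\,e_k.
\end{align*}
In one variable, the upper left $k\times k$ block is the usual companion matrix of
$g$.

\begin{lemma}[Companion Lemma]\label{companion}
For every $h\in R$ we have $e_0\,(gh)(T)=h\,e_k$.
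\end{lemma}

\begin{proof}
Let $w$ be a word of length at most $k$. If $w$ is a proper prefix of $m$, then
$e_0w(T)=e_{|w|}$. If $w=m$, then
$e_0w(T)=c_k^{-1}(e_k-\sum_{j<k}c_je_j)$. Otherwise $e_0w(T)=0$. Since $g$ has
degree $k$, it follows that
\[
e_0\,g(T)=\sum_{j<k}c_je_j+\Bigl(e_k-\sum_{j<k}c_je_j\Bigr)=e_k.
\]
The last row gives $e_kw(T)=w\,e_k$ for every word $w$. Hence
$e_0\,g(T)h(T)=e_kh(T)=h\,e_k$.
\end{proof}

For example, let $g=1+xy$ and $m=xy$. Then $e_0T_x=e_1$ and $e_1T_y=e_2-e_0$. For
$f=x+xyx$ we get $e_0f(T)=e_1+(e_2-e_0)T_x=x\,e_2$, in agreement with $f=(1+xy)x$.

\begin{remark}
The matrices $T_x$ do not commute, so the lemma uses the fact that $f=gh$ holds in
the free ring. If it held only modulo commutators, the conclusion would fail. Our
argument therefore says nothing about the commutative conjecture.
\end{remark}

\subsection*{The cofactor}

The matrices have the block form
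$T_x=\left(\begin{smallmatrix}A_x&u_x\\0&x\end{smallmatrix}\right)$, where $A_x$ is
a scalar $k\times k$ matrix and $u_x$ is a scalar column. So for $a\in R$ we can
write
\[
a(T)=\begin{pmatrix}a(A)&\delta(a)\\0&a\end{pmatrix},\qquad \delta(a)\in R^{k\times1}.
\]
The map $\delta$ is linear and vanishes on scalars. It satisfies $\delta(x)=u_x$ and
\begin{equation}\label{delta}
\delta(aa')=a(A)\,\delta(a')+\delta(a)\,a'.
\end{equation}
Lemma~\ref{companion} says that the first entry of $\delta(gh)$ is $h$.

\begin{theorem}\label{cofactor}
If $f=gh\ne0$ has a circuit of size $s$ and $\deg g=k\ge1$, then $h$ has a circuit
of size $O(k^2s)$.
\end{theorem}

\begin{proof}
Keep the circuit for $f$. For each gate $y$, add gates computing the $k$ entries of
$\delta(y)$. The matrices $y(A)$ are scalar and enter as constants. By linearity and
Equation~\ref{delta}, each gate of the original circuit costs $O(k^2)$ new gates.
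Output the first entry of $\delta(f)$.
\end{proof}

Since $g=fh^{-1}$ in the free skew field, this proves part 1 of the Main Theorem.

\section{Factors of circuits: the non-identity case}\label{nonid}

\begin{lemma}\label{divide}
Let $f=gh$ with $\deg g\le k$ and $k\ge1$. Suppose $f$ and $h$ have circuits of size
at most $S$. Suppose also that $h(C)$ is invertible for a tuple $C$ of $N\times N$
matrices over $\F$. Then $g$ has a circuit of size $O(N^3k^2(S+k))$.
\end{lemma}

\begin{proof}
Let $\theta$ be a central indeterminate. In the algebra $R^{N\times N}[\theta]$ put
\[
Z_x=C_x+\theta\,(xI_N-C_x).
\]
Then $g(Z)$ has degree at most $k$ in $\theta$, and its value at $\theta=1$ is
$gI_N$.

The matrix $E=I_N-h(C)^{-1}h(Z)$ is divisible by $\theta$, and
$h(Z)=h(C)(I_N-E)$. From $f(Z)=g(Z)h(Z)$ we obtain
\begin{equation}\label{quotient}
g(Z)\equiv f(Z)\Bigl(\sum_{j=0}^kE^j\Bigr)h(C)^{-1}\pmod{\theta^{k+1}}.
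\end{equation}
The right side takes $O(S+k)$ operations in
$R^{N\times N}[\theta]/(\theta^{k+1})$. Each of them takes $O(N^3k^2)$ gates over
$R$. The sum of the coefficients of $\theta^0,\ldots,\theta^k$ in its $(1,1)$ entry
is $g$.
\end{proof}

\begin{theorem}\label{factor}
Let $f=gh$ have a circuit of size $s$, with $\deg g=k\ge1$. Suppose $f$ is not an
identity of $N\times N$ matrices. Then $g$ has a circuit of size $O(N^3k^4s)$ if
$\F$ is infinite, and of size $O(N^3k^4s(s+\log N)^3)$ if $\F$ is finite.
\end{theorem}

\begin{proof}
Lemma~\ref{point}, with $D\le2^s$, gives a tuple $C$ with $f(C)$ invertible. Then
$h(C)$ is invertible too. By Theorem~\ref{cofactor} we may apply
Lemma~\ref{divide} with $S=O(k^2s)$.
\end{proof}

\begin{corollary}\label{middle}
Let $f=pgq$ have a circuit of size $s$, and suppose $f$ is not an identity of
$N\times N$ matrices. Then $g$ has a circuit of size polynomial in $s$, $N$,
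$\deg g$ and $\min(\deg p,\deg q)$.
\end{corollary}

\begin{proof}
By symmetry assume $\deg p\le\deg q$. Theorem~\ref{cofactor} gives a circuit for
$gq$; if $p$ is constant, just rescale. The polynomial $gq$ is not an identity,
since $f$ is not. Now apply Theorem~\ref{factor}.
\end{proof}

Lower bounds also pass to multiples of any degree. Raz \cite{Raz26} proved that the
noncommutative permanent of an $r\times r$ matrix needs circuits of size
$2^{\Omega(r)}$ over every field. Hence, over an infinite field, each left or right
multiple of it that is not an identity of $N\times N$ matrices needs size
$2^{\Omega(r)}/N^3$.

\subsection*{Finding the factor}

A polynomial of degree $k$ can have more than $n^k$ coefficients. The proof shows
that a left factor is determined by one word and $k+1$ of them.

\begin{theorem}\label{search}
Let the input be a circuit for $f\in\F_q\langle X\rangle$, a number $k\ge1$ in
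unary, and a matrix tuple $C$ over $\F_q$ with $f(C)$ invertible. There is a
nondeterministic polynomial-time algorithm, making one identity test for a circuit,
that accepts exactly when $f$ has a left factor $g$ of degree $k$. It then outputs
circuits for $g$ and its cofactor. If $f$ is homogeneous, the algorithm can be made
deterministic.
\end{theorem}

\begin{proof}
Guess a word $m$ of length $k$ and scalars $c_0,\ldots,c_k$ with $c_k\ne0$. Form
$T$, and build a circuit for the first entry $h'$ of $\delta(f)$. Reject unless
$h'(C)$ is invertible. Build a circuit for $g'$ as in Lemma~\ref{divide}, using $h'$
in place of $h$.

The coefficient of $\theta^j$ in Equation~\ref{quotient} has entries of degree at
most $j$. So $\deg g'\le k$ for every guess. Compute $g'(m)$ by evaluating $g'$ at
the transition matrices of the path that spells $m$. Accept if $g'(m)\ne0$ and
$f-g'h'=0$. An accepting run exhibits a left factor of degree $k$. Conversely, the
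data of any such factor lead to acceptance.

Now let $f$ be homogeneous, so that its factors are homogeneous. Choose $m$ letter
by letter, keeping $(\partial_mf)(C)\ne0$. These values can be computed in
polynomial time, since $\partial_mf$ is the first entry of $\delta(f)$ when
$c_0=\cdots=c_{|m|-1}=0$ and $c_{|m|}=1$. A homogeneous polynomial $a$ of positive
degree equals $\sum_xx\,\partial_xa$. So the choice can get stuck only if
$\deg f<k$, in which case we reject. If $f=gh$ with $\deg g=k$, then
$\partial_mf=g(m)h$, and so $g(m)\ne0$. After scaling $g$, the correct guess is
$c_0=\cdots=c_{k-1}=0$ and $c_k=1$.
\end{proof}

Some nondeterminism appears unavoidable for inhomogeneous circuits. Deciding whether
a univariate circuit over a given prime field has a linear factor is already NP-hard
under randomized reductions \cite{BCR16}.

\section{Factors of circuits: the general case}\label{general}

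We now allow $f$ to vanish on all matrices of small dimension. Fix a circuit of size
$s$ for $f=gh\ne0$, with $\deg g=k\ge1$. Put
\[
b=\max_y\ \rk(y_{\le k}),
\]
where $y$ ranges over the gates.

\begin{theorem}\label{rank}
We have $\rk g\le1+ksb$.
\end{theorem}

With Lemma~\ref{nisan}, this gives part 3 of the Main Theorem. The proof compares
two estimates for one matrix over $R$. Fix $j$ with $1\le j\le k$. For $a\in R$ and
a word $u$ with $|u|\le k-j$, define the column
\[
\col(a,u)=(\partial_{uv}a)_{v\in X^j}\in R^{X^j}.
\]

\begin{lemma}\label{upper}
The columns $\col(y,u)$, for all gates $y$ and all $u$ with $|u|\le k-j$, lie in a
right $R$-submodule of $R^{X^j}$ generated by at most $sb$ elements.
\end{lemma}

\begin{proof}
We go through the gates in topological order and add at most $b$ generators for
each. A scalar input has only zero columns, because $j\ge1$. A variable has at most
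one nonzero column. A sum gate needs no new generator.

Let $y=y'y''$. For $p\in R$ define a column
\[
\Lambda(p)=\Bigl(\ \sum_{v=v'v'',\ v''\ne\epsilon}p(v')\,\partial_{v''}y''\Bigr)_{v\in X^j}.
\]
Apply Equation~\ref{product} with $w=uv$. There $w'$ is either a proper prefix of
$u$, or of the form $uv'$ with $v'$ a proper prefix of $v$. In the second case
$|uv'|\le k$, so $y'(uv')$ is the coefficient of $v'$ in
$\partial_u(y'_{\le k})$. Therefore
\[
\col(y,u)=\col(y',u)\,y''
 +\sum_{u=u'u'',\ u''\ne\epsilon}y'(u')\,\col(y'',u'')
 +\Lambda\bigl(\partial_u(y'_{\le k})\bigr).
\]
The first two terms lie in the submodule already constructed. The map $\Lambda$ is
$\F$-linear and does not depend on $u$. So it suffices to add the images under
$\Lambda$ of a basis of $V(y'_{\le k})$.
\end{proof}

\begin{lemma}\label{full}
Let $h\ne0$, and let $M$ be an $r\times r$ matrix over $R$ such that all entries of
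$M-hI_r$ are zero or have degree less than $\deg h$. If $M=PQ$ over $R$, where $P$
has $t$ columns, then $r\le t$.
\end{lemma}

\begin{proof}
Let $D=\deg h$. If $D=0$, then $M$ is an invertible scalar matrix, and we set all
variables to zero. Otherwise let $\hat h$ be the part of $h$ of degree $D$.

Take commuting indeterminates $\xi_{x,i}$ for $x\in X$ and
$i\in\mathbb Z/D\mathbb Z$. Let $C_x$ be the $D\times D$ matrix with entry
$\xi_{x,i}$ in position $(i,i+1)$ and zeros elsewhere. Then $\hat h(C)$ is diagonal,
and its $i$th diagonal entry is
\[
\sum_{|w|=D}\hat h(w)\,\xi_{w_1,i}\,\xi_{w_2,i+1}\cdots\xi_{w_D,i+D-1}.
\]
Distinct words give distinct monomials, so $\hat h(C)$ is invertible.

For a further indeterminate $\tau$, the matrix $M(\tau C)$ has degree $D$ in $\tau$.
Its leading coefficient is $I_r\otimes\hat h(C)$. So it has rank $rD$ over the field
$\F(\xi,\tau)$. The factorization $M=PQ$ bounds this rank by $tD$.
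\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
Let $V_j$ be the space of elements of $V(g)$ of degree at most $j$. Then
$V_k=V(g)$ and $\dim V_0\le1$. It is enough to show that $r=\dim V_j/V_{j-1}$ is at
most $sb$ for $1\le j\le k$.

By Gaussian elimination there are $p_1,\ldots,p_r\in V_j$ and words
$v_1,\ldots,v_r$ of length $j$ such that $p_i(v_l)$ is $1$ for $i=l$ and $0$
otherwise. Write $p_i=\sum_u\gamma_{iu}\,\partial_ug$. The terms with $|u|>k-j$ have
degree less than $j$. Dropping them preserves both properties of $p_i$, so assume
they do not occur. Define
\[
M_{li}=\sum_u\gamma_{iu}\,\partial_{uv_l}f\qquad(1\le l,i\le r).
\]
Apply Equation~\ref{product} to $f=gh$. It shows that $M_{li}$ equals
$(\partial_{v_l}p_i)\,h$ plus terms of degree less than $\deg h$. Since
$\deg p_i\le j$, the polynomial $\partial_{v_l}p_i$ is the scalar $p_i(v_l)$. So $M$
satisfies the hypothesis of Lemma~\ref{full}.

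On the other hand, column $i$ of $M$ consists of the entries in rows
$v_1,\ldots,v_r$ of $\sum_u\gamma_{iu}\col(f,u)$. By Lemma~\ref{upper} we can write
$M=PQ$, where $P$ has at most $sb$ columns. Hence $r\le sb$.
\end{proof}

\subsection*{Formulas with large powers}

Consider formulas with sums and products of fan-in two, and with gates
$a\mapsto a^e$, where $e\ge1$ is written in binary. The size counts the nodes and
the bits of the exponents. Such formulas have exponential degree in general, and we
do not assume that they are homogeneous.

\begin{corollary}\label{powers}
Let $f\ne0$ be computed by such a formula of size $s$, with at most $\Delta$ power
gates on any path. Every left or right factor of $f$ of degree $k\ge1$ has an ABP of
size $O(s^2k^3(3k)^\Delta)$.
\end{corollary}

\begin{proof}
Let $\beta(a)$ be the least rank of a polynomial that agrees with $a$ in degrees at
most $k$. Inputs have $\beta\le2$. Clearly $\beta(a+a')\le\beta(a)+\beta(a')$.
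Equation~\ref{product} gives $V(aa')\subseteq V(a)a'+V(a')$, so also
$\beta(aa')\le\beta(a)+\beta(a')$.

For a power, choose $a'$ attaining $\beta(a)$ and put $a_+=a'-a'(\epsilon)$. In
degrees at most $k$, the polynomial $a^e$ agrees with a linear combination of
$1,a_+,\ldots,a_+^k$. All derivatives of this combination lie in
$\F+\sum_{i<k}V(a_+)a_+^i$. Hence $\beta(a^e)\le1+k(\beta(a)+1)$, which is at most
$3k\beta(a)$ when $\beta(a)\ge1$. If $\beta(a)=0$ then $\beta(a^e)=0$.

Repeated squaring turns the formula into a circuit of size $O(s)$. Each gate is a
subformula, or a power of the input of a power gate. So every gate $y$ has
$\beta(y)\le2s(3k)^\Delta$.

Finally, if $y'$ agrees with $y$ in degrees at most $k$, then
$\partial_u(y_{\le k})=(\partial_uy')_{\le k-|u|}$ for $|u|\le k$. So
$\rk(y_{\le k})\le(k+1)\beta(y)$. Apply Theorem~\ref{rank} and Lemma~\ref{nisan}.
\end{proof}

\section{Factors of formulas}\label{formulas}

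In a formula every gate has a single parent. We therefore need only one linear
combination of the entries of $\delta(y)$ at each gate $y$, and the dependence on
$k$ disappears.

\begin{lemma}\label{strip}
Let $f=gh\ne0$ have a formula of size $s$ and product depth $\Delta$, with
$\deg g\ge1$. Then $h$ has a formula of size at most $3s^2$ and product depth at
most $\Delta$.
\end{lemma}

\begin{proof}
Let $A$ and $\delta$ come from the companion matrices of $g$. For a node $y$ and a
scalar row vector $\lambda\in\F^k$, we construct a formula for $\lambda\delta(y)$
recursively.

At a leaf, $\lambda\delta(y)$ is a scalar. At a sum gate $y=y_1+\cdots+y_t$ it is
$\sum_i\lambda\delta(y_i)$. At a product gate $y=y_1\cdots y_t$,
Equation~\ref{delta} gives
\[
\lambda\delta(y)=\sum_{i=1}^t\bigl(\lambda_i\delta(y_i)\bigr)\,y_{i+1}\cdots y_t,
\qquad \lambda_i=\lambda\,y_1(A)\cdots y_{i-1}(A).
\]
Here $\lambda_i$ is again a scalar row vector. For $y_{i+1},\ldots,y_t$ we use copies
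of the original subformulas. Starting at the root with $\lambda=(1,0,\ldots,0)$, we
obtain a formula for $h$ by Lemma~\ref{companion}.

By induction, the product depth of the formula for $\lambda\delta(y)$ is at most
that of $y$. The recursion visits each node once. It creates one new node for each
old node, and one product gate for each child of an old product gate. These are at
most $2s$ nodes. All other nodes are copies. An old node is copied at most $t$ times
for each ancestor that is a product gate of fan-in $t$. The fan-ins sum to less than
$s$, so there are at most $s^2$ copies.
\end{proof}

\begin{theorem}\label{closure}
Let $f=pgq\ne0$ have a formula of size $s$ and product depth $\Delta$. Then $g$ has
a formula of size $O(s^4)$ and product depth at most $\Delta$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{strip} to remove $p$. Then apply its mirror image to $gq$ to remove
$q$. If $p$ or $q$ is a scalar, we absorb it as an edge weight, at a cost of at most
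one scalar multiplication per node, which does not count toward product depth.
\end{proof}

\begin{corollary}
Given a formula for a nonconstant $f\in\F_q\langle X\rangle$, we can compute
formulas for the factors in a factorization of $f$ into irreducibles, in randomized
polynomial time. Apart from scalar multiplications, their product depth is at most
that of the input.
\end{corollary}

\begin{proof}
The algorithm of \cite{AJ22} returns, in randomized polynomial time, ABPs for
irreducibles with $f=f_1\cdots f_r$. Fix $i$, and consider the ABPs for
$p=f_1\cdots f_{i-1}$ and $q=f_{i+1}\cdots f_r$. The identity test of Raz and
Shpilka \cite{RS05}, applied to homogeneous components and their derivatives, finds
a monomial of top degree in each. The coefficients of its prefixes or suffixes are
then read from the ABP. This determines the companion matrices. All scalars in the
construction of Lemma~\ref{strip} can now be computed in polynomial time.
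\end{proof}

\section{Concluding Remarks}

We have shown that a left or right factor of a noncommutative circuit costs only
polynomially more than the circuit, in terms of its own degree and the dimension of
a matrix point at which the circuit is nonzero. For formulas and constant-depth
formulas, closure under factoring holds for all factors and all fields.

Two questions remain. The first is whether the parameter $N$ can be removed from
Theorem~\ref{factor} without proving that small circuits are nonzero on small
matrices. It cancels in Theorem~\ref{rank} because ABP size is a rank, and we know
no such description of circuit size. By part 1 of the Main Theorem, it would be
enough to eliminate a single division.

The second concerns a factor $g$ of $f=pgq$ when both $p$ and $q$ have exponential
degree. The companion matrices of $g$ do not remove $p$, and those of $p$ are too
large. We do not know whether $g$ must have a small circuit in this case.

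\end{document}
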